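\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\dimb}{dim_B}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title[Overlaps of typical self-similar sets]
{Dimensions of overlaps of typical self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the overlap of a typical self-similar set on the
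line with similarity dimension $\frac12<s<1$. For incommensurable contraction
ratios and almost all translations, two first level pieces are either disjoint
or meet in a set of Hausdorff and box dimension $2s-1$. For equal ratios we
find a different formula, which has a phase transition.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K\subset\R$ be the attractor of the similarities $f_k(x)=r_kx+a_k$,
$k=1,\dots,m$, and suppose that the similarity dimension $s$ is less than one.
If the pieces $f_k(K)$ are disjoint, the geometry of $K$ is described by the
work of Hutchinson \cite{H}. Systems whose pieces meet have been studied for
typical parameters since the papers of Falconer \cite{F88} and Pollicott and
Simon \cite{PoS}. For almost all translations, overlaps do not lower the
dimension of $K$. They do affect its finer structure. Peres, Simon and Solomyak
\cite{PSS} showed that, in several natural families, the $s$-dimensional
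Hausdorff measure vanishes for almost every parameter at which two pieces meet.
For further results of this kind see \cite{BKRS}.

These theorems do not say how large the overlap $f_i(K)\cap f_j(K)$ is, that is,
how many points of $K$ have more than one address. For individual systems the
answer varies widely. Kamalutdinov and Tetenov \cite{KT} found a system which
fails the open set condition although its overlap is a single point, whereas
Simon and Xiao \cite[Proposition 1.5]{SX} found an exponentially separated
system whose overlap has dimension $s$. For typical systems the best result we
know of is also due to Simon and Xiao \cite[Theorem 1.9]{SX}: for almost every
parameter in a transversal family, the upper box dimension of the overlap is at
most $\max\{0,2s-1\}$. The number $2s-1$ is what one expects from two
independent sets of dimension $s$. To our knowledge, it has remained open
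whether this bound gives the typical value.

We prove that it does. Suppose that $s>\frac12$ and that some quotient
$\log|r_k|/\log|r_l|$ is irrational. Then, for almost all translations, each
set $f_i(K)\cap f_j(K)$ with $i\ne j$ is either empty or has Hausdorff and box
dimension $2s-1$. In a typical system one double point thus forces a set of
double points of the largest possible dimension. The second alternative has
positive measure near every parameter at which the pieces meet. The assumption
on the ratios cannot be dropped. When all ratios are equal, the typical
dimension is $2s-1$ only for $s\ge m/(2m-1)$, and below this threshold we find a
strictly smaller explicit value. Both results are deduced from statements on the
double points of almost all projections of a fixed planar self-similar set.

Lower bounds for the intersection of a fixed set with translates of another
fixed set go back to the slicing theorem of Marstrand \cite{Mar}. Precise
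results for invariant Cantor sets were obtained by Kenyon and Peres \cite{KP}
and, under Diophantine and dimension conditions, by Jin and Sahlsten \cite{JS2}.
They do not apply to overlaps. Here the parameter which moves the pieces also
changes their shape, and each shape is tested at only one relative position.

Our proof uses the following known ideas. The regularity of certain convolutions
is obtained by the method of Shmerkin \cite{Sh14} and Shmerkin and Solomyak
\cite{ShS}, in which one factor has full dimension and another has Fourier
decay. The dimension estimates come from \cite{NPS,Sh19}. Rapaport \cite{Ra}
used regularity that is uniform over a family of projections to compute
dimensions of fibres. The invariance of $L^1$ estimates under rescaling was
exploited by Jin and Sahlsten \cite{JS1} and by Algom, Rodriguez Hertz and Wang
\cite{ARW}. Density points in the set of overlapping parameters were used in
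\cite{PSS}. What we add is a linearization and stopping argument in the
parameter space. It converts regularity at fixed parameters, which is uniform
only on a compact set of parameters, into information on the overlap.

Section~\ref{preli} contains the notation and some estimates for self-similar
measures. In section~\ref{pairs} we prove a general lower bound for the
dimension of the overlap (Proposition~\ref{lower}). The main results are in the
last two sections: Theorem~\ref{main} and Corollary~\ref{maintr} concern
incommensurable ratios, and Theorem~\ref{equal} and Corollary~\ref{equaltr}
concern equal ratios. The cases which are not covered are listed in
Remark~\ref{assumptions}.

\section{Preliminaries}\label{preli}

Let $\Sigma=\{1,\dots,m\}^{\mathbb N}$. For a finite word $u=u_1\cdots u_n$ we
write $|u|=n$ and $r_u=r_{u_1}\cdots r_{u_n}$, and $[u]\subset\Sigma$ is the set
of sequences beginning with $u$. Compositions of maps are indexed by words in
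the same way. Lebesgue measure on $\R$ is denoted by $\Leb$, and $|I|$ is the
length of an interval $I$. The value of a constant $C$ may change from line to
line.

We consider homotheties of the plane,
\[
F_k(z)=r_kz+b_k,\qquad 0<|r_k|<1,\quad b_k\in\R^2,\quad k=1,\dots,m,
\]
with attractor $\Lambda$ and coding map $Z\colon\Sigma\to\Lambda$. Our standing
assumptions are:
\begin{itemize}
\item the sets $F_k(\Lambda)$ are pairwise disjoint,
\item $\Lambda$ is not contained in a line,
\item the solution $s$ of $\sum_k|r_k|^s=1$ satisfies $s<1$.
\end{itemize}
For $t\in\R$, put $P_t(x,y)=x+ty$. The maps $f_k^t(x)=r_kx+P_tb_k$ have
attractor $K_t=P_t(\Lambda)$ and coding map $Z_t=P_t\circ Z$. We fix two
distinct letters $i$ and $j$ and define
\[
O_t=f_i^t(K_t)\cap f_j^t(K_t)\quad\text{and}\quad
J=\{t\in\R\mid O_t\ne\emptyset\}.
\]
The overlap is an upper semicontinuous function of the translations. Hence so
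are its Hausdorff contents and its covering numbers by open intervals, and its
Hausdorff and box dimensions are Borel functions.

The fixed points $z_k$ of the maps $F_k$ are not collinear, and we label the
maps so that $z_1,z_2,z_3$ are not collinear. The three words in
$W=\{123,213,132\}$ have the same ratio, and
\begin{align*}
F_{123}(0)-F_{213}(0)&=(1-r_1)(1-r_2)(z_1-z_2),\\
F_{123}(0)-F_{132}(0)&=r_1(1-r_2)(1-r_3)(z_2-z_3).
\end{align*}
Therefore the points $d_w=F_w(0)-F_{123}(0)$, $w\in W$, are not collinear.

Transversality takes the following form. If $z\ne0$ and $\delta,R>0$, then
\begin{equation}\label{trans}
\{t\in[-R,R]\mid|P_tz|\le\delta\}\text{ is an interval of length at most }
\frac{4(R+1)\delta}{|z|}.
\end{equation}
This is trivial if $\delta\ge|z|/2$. Otherwise the set is empty unless the
second coordinate of $z$ has modulus at least $|z|/(2R+2)$.

A finite system $\{g_k\}$ of contracting homotheties of $\R$ or $\R^2$ is
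\emph{exponentially separated} if there is $c>0$ such that, for all large $n$,
we have $|g_u(0)-g_v(0)|\ge c^n$ whenever $u\ne v$ are words of length $n$ with
the same ratio. For such words $g_u-g_v$ is constant, so a system with disjoint
pieces is exponentially separated. The property passes to subsystems formed by
distinct words of a fixed length. The next lemma is a simple case of an argument
of Hochman \cite{Ho}.

\begin{lemma}\label{ES}
If a planar system is exponentially separated, then so is its projection by
$P_t$, for all $t$ outside a set of Hausdorff dimension zero.
\end{lemma}

\begin{proof}
Let $N$ be the number of maps and let $0<\varepsilon<c$. Consider the set of
$t\in[-R,R]$ such that $|P_t(g_u(0)-g_v(0))|<\varepsilon^n$ for some distinct
words of length $n$ with the same ratio. By \eqref{trans}, for large $n$ it is
covered by $N^{2n}$ intervals of length $C(\varepsilon/c)^n$. Every exceptional
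parameter in $[-R,R]$ lies in infinitely many of these sets. Hence such
parameters form a set of dimension at most $2\log N/\log(c/\varepsilon)$, and we
let $\varepsilon\to0$.
\end{proof}

The only deep result that we need is the following theorem of Shmerkin
\cite[Theorem 6.2]{Sh19}, in the form given in \cite[Corollary 4.2]{Sh21}.

\begin{theorem}\label{frostman}
Let $0<\alpha<1$ and let $g_k(x)=\alpha x+c_k$, $k=1,\dots,N$, be an
exponentially separated system on $\R$. Let $\zeta$ be its self-similar measure
with equal weights. For every $0<x<\min\{1,\log N/\log(1/\alpha)\}$ there is $C$
such that $\zeta(I)\le C|I|^x$ for all intervals $I$.
\end{theorem}

If $N\le1/\alpha$, it follows that for all $\varepsilon,M>0$ there is $C$ with
\begin{equation}\label{count}
\#\{u\mid|u|=n,\ |g_u(0)-y|\le M\alpha^n\}\le C\alpha^{-\varepsilon n}
\quad\text{for all }n\ge0,\ y\in\R.
\end{equation}
Indeed, each of these words contributes the mass $N^{-n}$ to one and the same
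interval of length $C\alpha^n$.

For a probability measure $\zeta$ on $\R$ and $\delta>0$, write
$\widehat\zeta(\xi)=\int e^{-2\pi\mathrm{i}x\xi}\,d\zeta(x)$ and
\[
\Phi(\zeta,\delta)=\int_{-1/\delta}^{1/\delta}|\widehat\zeta(\xi)|^2\,d\xi.
\]
It is a standard consequence of Parseval's formula that
\begin{equation}\label{corr}
\delta\,\Phi(\zeta,\delta)\asymp(\zeta\times\zeta)\{|x-y|\le\delta\}
\asymp\sum_{k\in\mathbb Z}\zeta\bigl([k\delta,(k+1)\delta)\bigr)^2
\end{equation}
with absolute constants. In particular, a bound $\zeta(I)\le C|I|^x$ gives
$\Phi(\zeta,\delta)\le C\delta^{x-1}$. By \eqref{corr} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{shift}
(\zeta\times\zeta)\{|x-y-w|\le M\delta\}\le C_M\,\delta\,\Phi(\zeta,\delta)
\quad\text{for all }w\in\R.
\end{equation}

Given $0<\alpha<1$, we denote by $\theta_t^\alpha$ the law of
$\sum_{n\ge0}\alpha^nP_td_{w_n}$, where the words $w_n$ are independent and
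uniformly distributed on $W$. Part (a) of the next lemma is the
Erd\H os--Kahane argument as used in \cite{ShS}.

\begin{lemma}\label{EK}
\textup{(a)} For all $t$ outside a set of Hausdorff dimension zero there are
$C,b>0$ such that $|\widehat{\theta_t^\alpha}(\xi)|\le C|\xi|^{-b}$ for all
$\xi\ne0$.

\textup{(b)} For every $R>0$ there are $C,b>0$ such that
$\theta_t^\alpha(I)\le C|I|^b$ for all $|t|\le R$ and all intervals $I$.
\end{lemma}

\begin{proof}
(a) Apart from at most one value of $t$, an affine map takes the three digits
$P_td_w$ to $0,1,z$. Since the points $d_w$ are not collinear, $z$ is a
non-constant M\"obius function of $t$. It is thus enough to treat the digits
$0,1,z$ and to show that the exceptional $z\in[-R,R]$ form a set of dimension
zero.

Put $q=1/\alpha$ and write $|\xi|=yq^N$ with $1\le y<q$. Let $k_n$ and $l_n$ be
nearest integers to $yq^n$ and $zyq^n$. Call $n\in\{0,\dots,N\}$ marked if one
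of the two rounding errors has modulus at least $1/(2q+2)$. In the product
formula for the Fourier transform, each marked index gives a factor of modulus
at most $1-c$, where $c>0$ depends only on $q$. Let $B_{N,\varepsilon}$ be the
set of $z\in[-R,R]$ such that, for some $y$, at most $\varepsilon N$ indices are
marked. If power decay fails for $z$, then $z\in\limsup_NB_{N,\varepsilon}$ for
every $\varepsilon>0$.

If neither $n$ nor $n+1$ is marked, then $|k_{n+1}-qk_n|<\frac12$, so $k_n$
determines $k_{n+1}$. In any case $k_n$ leaves at most $q+2$ choices for
$k_{n+1}$. The same holds for $l_n$. Hence the points of $B_{N,\varepsilon}$
give rise to at most
\[
C(q+2)^{4\varepsilon N}\sum_{h\le\varepsilon N}\binom{N+1}h
\]
pairs $(k_N,l_N)$, and each pair determines $z$ up to an error $Cq^{-N}$. It
follows that the dimension of $\limsup_NB_{N,\varepsilon}$ tends to zero with
$\varepsilon$.

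(b) For $|t|\le R$ the digits are uniformly bounded, and the largest exceeds the
smallest by at least some $c>0$. Choose an integer $M$ such that
$\sum_{n\ge1}\alpha^{Mn}P_td_{w_n}$ ranges in an interval of length $c/4$. The
law of $\sum_{n\ge0}\alpha^{Mn}P_td_{w_n}$ is a convolution factor of
$\theta_t^\alpha$, so it suffices to bound the supremum $\psi(\delta)$ of the
masses it gives to intervals of length $\delta$. For $\delta\le c/4$ such an
interval misses one of the three first level pieces. Thus
$\psi(\delta)\le\frac23\psi(\alpha^{-M}\delta)$, and iteration gives the claim.
\end{proof}

Write $S_\lambda\nu$ for the image of $\nu$ under $x\mapsto\lambda x$. The last
lemma of this section is essentially due to Nazarov, Peres and Shmerkin
\cite{NPS}. We give their argument, since uniformity in $\lambda$ is essential
for us.

\begin{lemma}\label{NPS}
Let $\mu$ and $\nu$ be self-similar measures on $\R$, generated by maps with
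common ratios $\alpha\in(0,1)$ and $\beta\in(0,1)$, respectively, where
$\log\alpha/\log\beta$ is irrational. Suppose that $\mu(I)\le C|I|^x$ and
$\nu(I)\le C|I|^y$ for all intervals $I$, where $x+y>1$. Then for all
$\varepsilon>0$ and $L\ge1$ there is $C'$ such that
\[
\Phi(\mu*S_\lambda\nu,\delta)\le C'\delta^{-\varepsilon}
\quad\text{for }0<\delta\le1\text{ and }L^{-1}\le|\lambda|\le L.
\]
\end{lemma}

\begin{proof}
Let $\zeta_\lambda=\mu*S_\lambda\nu$. The sign of $\lambda$ does not affect
$\Phi$. The inequalities $|\widehat\nu(\xi)|\le|\widehat\nu(\beta\xi)|$ and
$|\widehat\mu(\xi)|\le|\widehat\mu(\alpha\xi)|$ give
\[
\Phi(\zeta_\lambda,\delta)\le\Phi(\zeta_{\beta\lambda},\delta)
\quad\text{and}\quad
\Phi(\zeta_\lambda,\delta)\le\alpha^{-1}\Phi(\zeta_{\lambda/\alpha},\delta).
\]
We may therefore assume that $\lambda\in(\beta,1]$. Identify this interval with
the circle $\R_+/\beta^{\mathbb Z}$, on which $\varphi(\lambda)=\lambda/\alpha$
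is an irrational rotation. Put $\Phi_n(\lambda)=\Phi(\zeta_\lambda,\alpha^n)$.

We have $\varphi^n(\lambda)=\lambda\beta^l\alpha^{-n}$ for some $l\ge0$.
Separating the first $n$ digits of $\mu$ and the first $l$ digits of $\nu$, we
write a random variable with law $\zeta_\lambda$ as $X=X'+\alpha^nX''$. Here
$X'$ and $X''$ are independent, $X''$ has law $\zeta_{\varphi^n(\lambda)}$, and
$|X''|\le M$ for a constant $M$. Let $Y=Y'+\alpha^nY''$ be an independent copy.
The event $|X-Y|\le\alpha^{n+k}$ forces $|X'-Y'|\le(2M+1)\alpha^n$, which in
turn forces $|X-Y|\le(4M+1)\alpha^n$. Conditioning on $X'$ and $Y'$ and using
\eqref{corr} and \eqref{shift}, we obtain
\begin{equation}\label{submult}
\Phi_{n+k}(\lambda)\le C_1\Phi_n(\lambda)\Phi_k(\varphi^n(\lambda)).
\end{equation}

For $|\xi|\ge1$ we have
$\int_\beta^1|\widehat\nu(\lambda\xi)|^2\,d\lambda
\le|\xi|^{-1}\Phi(\nu,|\xi|^{-1})\le C|\xi|^{-y}$. Splitting the frequencies
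into dyadic ranges gives
\[
\int_\beta^1\Phi_k(\lambda)\,d\lambda\le C\sum_{h\ge0}2^{h(1-x-y)}<\infty.
\]
By Jensen's inequality, the mean of $\log(C_1\Phi_k)$ over the circle is less
than a constant $C_2$ independent of $k$. This function is Riemann integrable,
so its ergodic averages under the irrational rotation $\varphi^k$ converge
uniformly. By \eqref{submult}, $\sup_\lambda\Phi_{nk}(\lambda)\le e^{C_2n}$ for
all large $n$. It remains to choose $k$ with $e^{C_2}\le\alpha^{-\varepsilon k}$
and to use the monotonicity of $\Phi$ in $\delta$.
\end{proof}

\section{Pair systems and a lower bound}\label{pairs}

A point of $O_t$ is described by two addresses, so we work with measures on
$\Sigma\times\Sigma$. If $Q$ is such a measure and $u,v$ are words, let
$Q_{u,v}$ be the image of $Q$ under $(\omega,\tau)\mapsto(u\omega,v\tau)$. Given
a constant $A\ge\max_k|r_k|^{-1}$, we call $(u,v)$ an \emph{$(n,p)$-pair} if
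\[
A^{-p}2^{-n}\le|r_u|,|r_v|\le2^{-n}.
\]
When all the ratios $r_k$ are equal, we require in addition that $|u|=|v|$. Put
$\cR=\{1\}$ in that case, and $\cR=\{\lambda\mid A^{-3}\le|\lambda|\le A^3\}$
otherwise. Then $r_v/r_u\in\cR$ for every $(n,3)$-pair.

\begin{definition}\label{system}
A \emph{pair system of exponent $\gamma$} consists of a constant $A$ as above, a
Borel probability measure $Q$ on $\Sigma\times\Sigma$ and, for each $n\ge0$, a
finite set $\cC_n$ of $(n,1)$-pairs. We require that $\#\cC_n\ge2^{\gamma n}$,
that the sets $[u]\times[v]$, $(u,v)\in\cC_n$, are pairwise disjoint, and that
\begin{equation}\label{selfsim}
Q=\frac1{\#\cC_n}\sum_{(u,v)\in\cC_n}Q_{u,v}.
\end{equation}
Let $\kappa_{t,\lambda}$ be the law of $Z_t(\omega)-\lambda Z_t(\tau)$ under
$Q$. A parameter $t$ is \emph{regular} if it satisfies the following two
conditions.
\begin{itemize}
\item[(R1)] There is $0<\eta\le\frac12$ such that
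\[
\sup_{\lambda\in\cR}\int|\widehat{\kappa_{t,\lambda}}(\xi)|^2
(1+|\xi|)^{2\eta}\,d\xi<\infty.
\]
\item[(R2)] For every $\varepsilon>0$ there is $C$ such that, for all $n\ge0$
and $x,y\in\R$, at most $C2^{\varepsilon n}$ pairs $(u,v)\in\cC_n$ satisfy
$|f_u^t(0)-x|\le2^{-n}$ and $|f_v^t(0)-y|\le2^{-n}$.
\end{itemize}
\end{definition}

A compact set $E\subset\R$ is called \emph{uniform} if (R1) holds for all
$t\in E$ with the same $\eta$ and the same bound. By Fatou's lemma, the
parameters satisfying (R1) form a countable union of uniform sets.

\begin{proposition}\label{lower}
Suppose that there is a pair system of exponent $\gamma>1$ for which all
parameters outside a set of Hausdorff dimension zero are regular. Suppose also
that for every $R>0$ there are $C,b>0$ such that
\begin{equation}\label{nonconc}
\kappa_{t,\lambda}(I)\le C|I|^b\quad\text{for }|t|\le R,\ \lambda\in\cR
\text{ and all intervals }I.
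\end{equation}
Then $\dimH(O_t)\ge\gamma-1$ for $\Leb$-almost all $t\in J$. Moreover,
$\Leb(J\cap I)>0$ for every open interval $I$ which meets $J$.
\end{proposition}

The proof is divided into three lemmas, which share the following setting. Write
$Z(\omega)-Z(\tau)=(X,Y)$, so that $Z_t(\omega)-Z_t(\tau)=X+tY$. Given
$t_0\in J$, choose $(\omega^0,\tau^0)\in[i]\times[j]$ at which $X+t_0Y=0$. The
pieces of $\Lambda$ are disjoint, so $Y\ne0$ at this point. Let $u^k$ and $v^k$
be the shortest initial words of $\omega^0$ and $\tau^0$ whose ratios have
modulus at most $2^{-k}$. They form a $(k,1)$-pair. Fix $k_0\ge1$ such that
$|Y|$ is bounded away from zero on $\Omega=[u^{k_0}]\times[v^{k_0}]$, and define
\[
T=-X/Y\colon\Omega\to J.
\]
Thus $T(\omega,\tau)$ is the unique parameter at which $\omega$ and $\tau$ code
the same point. In the lemmas we consider only pairs with
$[u]\times[v]\subset\Omega$, and we denote by $\sigma_{u,v}$ the law of $T$
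under $Q_{u,v}$. For a $(k,p)$-pair, the oscillations of $Y$ and $T$ on
$[u]\times[v]$ are at most $C2^{-k}$.

We also fix a uniform set $E$ with exponent $\eta$. Constants may depend on $E$,
$\Omega$ and the pair system, but not on the pair $(u,v)$ or its level $k$. Let
$\cD_n$ be the partition of $\R$ into half-open dyadic intervals of length
$2^{-n}$, and let $I^-$ and $I^+$ be the two halves of $I\in\cD_n$.

The idea is the following. On a pair of cylinders of size $\delta$, the
parameter $T$ varies by about $\delta$. Freezing the shapes of the two pieces at
a nearby parameter therefore causes an error of order $\delta^2$ only. If this
parameter can be chosen in $E$, the law of $T$ looks regular at the scale
$\delta^{3/2}$. Every sufficiently small scale is reached in this way, and
averaging over pairs of cylinders costs nothing in $L^1$. Away from $E$ we have
no information, and there we stop refining.

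\begin{lemma}\label{haar}
For every $(k,2)$-pair $(u,v)$ and every $n\ge0$,
\begin{equation}\label{haarsum}
\sum_{I\in\cD_{k+n},\ I\cap E\ne\emptyset}
|\sigma_{u,v}(I^-)-\sigma_{u,v}(I^+)|\le C2^{-\eta n/3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=2^{-k-n}$, $q=\max\{k,\lceil2(k+n)/3\rceil\}$ and $\delta=2^{-q}$.
Then
\begin{equation}\label{scales}
\ell\le\delta,\qquad\ell/\delta\le2\cdot2^{-n/3}\qquad\text{and}\qquad
\delta^2/\ell\le2^{-n/3}.
\end{equation}
By \eqref{selfsim}, $\sigma_{u,v}$ is the average of the measures
$\sigma_{uu',vv'}$ over $(u',v')\in\cC_{q-k}$, and each $(uu',vv')$ is a
$(q,3)$-pair. By the triangle inequality, it is enough to bound the sum in
\eqref{haarsum} with $\sigma_{u,v}$ replaced by $\sigma_{\tilde u,\tilde v}$,
where $(\tilde u,\tilde v)$ is a $(q,3)$-pair.

Let $\Gamma=[\tilde u]\times[\tilde v]$. If the sum is not zero, there is
$t\in E$ within distance $\ell$ of $T(\Gamma)$. On $\Gamma$ we then have
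$|T-t|\le C\delta$, and hence $|X+tY|=|T-t||Y|\le C\delta$. Let $y$ be one of
the values of $Y$ on $\Gamma$, and define
\[
T'=t-\frac{X+tY}y.
\]
Since $T=t-(X+tY)/Y$ and $|Y-y|\le C\delta$, we get
\begin{equation}\label{lin}
|T-T'|\le C\delta^2\quad\text{on }\Gamma.
\end{equation}

At the point $(\tilde u\omega,\tilde v\tau)$, the function $X+tY$ equals a
constant plus $r_{\tilde u}(Z_t(\omega)-\lambda Z_t(\tau))$, where
$\lambda=r_{\tilde v}/r_{\tilde u}\in\cR$. The law of $T'$ under
$Q_{\tilde u,\tilde v}$ is therefore the image of $\kappa_{t,\lambda}$ under an
affine map whose slope has modulus comparable to $\delta$. By (R1) and
Plancherel's theorem, this law has a density $h$ satisfying
\[
\|h\|_2\le C\delta^{-1/2}\quad\text{and}\quad
\|h(\cdot+\ell/2)-h\|_2\le C\delta^{-1/2}(\ell/\delta)^\eta.
\]
Moreover, $h$ vanishes outside an interval of length $C\delta$. The
Cauchy--Schwarz inequality gives
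\[
\sum_{I\in\cD_{k+n}}\Bigl|\int_{I^-}h-\int_{I^+}h\Bigr|
\le\|h(\cdot+\ell/2)-h\|_1\le C(\ell/\delta)^\eta.
\]

Replacing $T'$ by $T$ changes this sum by at most twice the probability that $T$
and $T'$ lie in different elements of $\cD_{k+n+1}$. By \eqref{lin}, this
happens only when $T'$ is within $C\delta^2$ of $\frac\ell2\mathbb Z$. Such
points of the support of $h$ form a set of measure at most $C\delta^3/\ell$, so
the probability is at most
$C\|h\|_2(\delta^3/\ell)^{1/2}\le C(\delta^2/\ell)^{1/2}$. The claim now follows
from \eqref{scales} and $\eta\le\frac12$.
\end{proof}

\begin{lemma}\label{stop}
Let $\vartheta=\eta/(\eta+3)$. For every $(k,2)$-pair $(u,v)$ there is a
probability density $g_{u,v}$ on $\R$, vanishing outside the closed
$2^{-k}$-neighbourhood of $T([u]\times[v])$, such that
\begin{align}
\sigma_{u,v}(B)&=\int_Bg_{u,v}\,d\Leb&&\text{for Borel sets }B\subset E,
\label{agree}\\
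\int_Bg_{u,v}\,d\Leb&\le C\bigl(2^k\Leb(B)\bigr)^\vartheta
&&\text{for Borel sets }B\subset\R.\label{UI}
\end{align}
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{u,v}$. Let $g_0=\sigma(I)/|I|$ on each $I\in\cD_k$. If
$I\in\cD_{k+n}$ meets $E$, put $g_{n+1}=\sigma(I^\pm)/|I^\pm|$ on $I^\pm$. On
the other intervals of $\cD_{k+n}$ put $g_{n+1}=g_n$. By induction,
$g_n=\sigma(I)/|I|$ on every $I\in\cD_{k+n}$ which meets $E$, and $g_n$ is a
probability density bounded by $2^{k+n}$ which vanishes wherever $g_0$ does.
Furthermore, $\|g_{n+1}-g_n\|_1$ is exactly the sum in \eqref{haarsum}. Hence
$g_n$ converges in $L^1$ to a probability density $g=g_{u,v}$, and
\[
\int_Bg\,d\Leb\le C2^{-\eta n/3}+2^{k+n}\Leb(B)\quad\text{for all }n\ge0.
\]
If $0<2^k\Leb(B)<1$, we obtain \eqref{UI} by taking $2^n$ comparable to
$(2^k\Leb(B))^{-3/(3+\eta)}$. The other cases are trivial.

Let $E_n$ be the union of the intervals of $\cD_{k+n}$ which meet $E$. Since $E$
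is compact, the sets $E_n$ decrease to $E$. For a dyadic interval $I$ and all
large $n$ we have $\sigma(I\cap E_n)=\int_{I\cap E_n}g_n\,d\Leb$. In the limit
this gives $\sigma(I\cap E)=\int_{I\cap E}g\,d\Leb$, and \eqref{agree} follows.
\end{proof}

We now pass from densities to fibres, in the manner of \cite{Ra,JS1}.

\begin{lemma}\label{fibre}
If $(u,v)$ is a $(k,1)$-pair, then $\dimH(O_t)\ge\gamma-1$ for
$\sigma_{u,v}$-almost all regular $t\in E$.
\end{lemma}

\begin{proof}
Let $Q^t$ be the conditional measures of $Q_{u,v}$ on the fibres $T^{-1}(t)$. By
a cell of generation $n$ we mean a set $\Gamma=[uu']\times[vv']$ with
$(u',v')\in\cC_n$. Then $(uu',vv')$ is a $(k+n,2)$-pair, and we write
$\sigma_\Gamma$ and $g_\Gamma$ for its measure and its density. The restriction
of $Q_{u,v}$ to $\Gamma$ is $Q_{uu',vv'}/\#\cC_n$. Hence, by \eqref{agree},
\begin{equation}\label{cond}
g_{u,v}(t)>0\quad\text{and}\quad
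Q^t(\Gamma)=\frac{g_\Gamma(t)}{\#\cC_n\,g_{u,v}(t)}
\end{equation}
for $\sigma_{u,v}$-almost all $t\in E$ and all cells $\Gamma$.

Let $\varepsilon>0$ and $B_\Gamma=\{g_\Gamma>2^{k+(1+\varepsilon)n}\}$. Since
$\Leb(B_\Gamma)\le2^{-k-(1+\varepsilon)n}$, Lemma~\ref{stop} gives
$\sigma_\Gamma(E\cap B_\Gamma)\le C2^{-\varepsilon\vartheta n}$. Averaging over
the cells of generation $n$, we get
\[
Q_{u,v}\Bigl(\bigcup_\Gamma\bigl(\Gamma\cap T^{-1}(E\cap B_\Gamma)\bigr)\Bigr)
\le C2^{-\varepsilon\vartheta n}.
\]
By the Borel--Cantelli lemma, for $\sigma_{u,v}$-almost all $t\in E$ there are
$n_0$ and a Borel set $G\subset T^{-1}(t)$ with $Q^t(G)>0$ such that, for every
$n\ge n_0$, the set $G$ is covered by cells of generation $n$ with
$t\notin B_\Gamma$. Fix a regular $t$ with this property for which \eqref{cond}
holds. For the rest of the proof constants may depend on $t$, $k$ and
$\varepsilon$. The cells just mentioned satisfy
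$Q^t(\Gamma)\le C2^{-(\gamma-1-\varepsilon)n}$.

On $G$ we have $Z_t(\omega)=Z_t(\tau)\in O_t$. Let $\rho$ be the image of
$Q^t|_G$ under $(\omega,\tau)\mapsto Z_t(\omega)$, and let $I$ be an interval of
length $2^{-n}$, where $n\ge n_0$. If a cell $[uu']\times[vv']$ of generation
$n$ contains a point of $G$ which is mapped into $I$, then $f_{u'}^t(0)$ and
$f_{v'}^t(0)$ are within $C2^{-n}$ of $(f_u^t)^{-1}(I)$ and $(f_v^t)^{-1}(I)$,
respectively. By (R2) there are at most $C2^{\varepsilon n}$ such cells. Thus
$\rho(I)\le C2^{-(\gamma-1-2\varepsilon)n}$, and the mass distribution principle
gives $\dimH(O_t)\ge\gamma-1-2\varepsilon$. Finally, let $\varepsilon$ tend to
zero along a sequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\mathcal N$ be a Borel set of dimension zero outside which all parameters
are regular. Suppose that the set
$\{t\in J\setminus\mathcal N\mid\dimH(O_t)<\gamma-1\}$ has positive measure.
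Then it contains a uniform set $E$ of positive measure. Let $t_0\in E$ be a
density point of $E$, and apply the above construction to $t_0$ and $E$. For
$k\ge k_0$ the density $g_{u^k,v^k}$ vanishes outside
$I_k=[t_0-C2^{-k},t_0+C2^{-k}]$. By Lemma~\ref{stop},
\[
\sigma_{u^k,v^k}(E)=1-\int_{I_k\setminus E}g_{u^k,v^k}\,d\Leb
\ge1-C\bigl(2^k\Leb(I_k\setminus E)\bigr)^\vartheta,
\]
which is positive for large $k$. Lemma~\ref{fibre} now provides $t\in E$ with
$\dimH(O_t)\ge\gamma-1$. This contradiction proves the first claim.

For the second claim, apply the construction to any $t_0\in J\cap I$, and fix
$k$ so large that $\sigma=\sigma_{u^k,v^k}$ is carried by $J\cap I$. The
inequality $|T-t|\le\delta$ implies $|X+tY|\le C\delta$. Hence \eqref{nonconc}
gives $\sigma([t-\delta,t+\delta])\le C_k\delta^b$ for all $t$ in the support of
$\sigma$, and so $\sigma(\mathcal N)=0$. It follows that $\sigma$ is carried by
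a countable union of uniform sets. On each of them it is absolutely continuous
by \eqref{agree}. Therefore $\Leb(J\cap I)>0$.
\end{proof}

\section{Overlaps for incommensurable ratios}\label{incomm}

We say that the ratios $r_1,\dots,r_m$ are \emph{incommensurable} if
$\log|r_k|/\log|r_l|$ is irrational for some $k$ and $l$. This holds for almost
every choice of the ratios.

\begin{theorem}\label{main}
Suppose that the ratios are incommensurable and that $s>\frac12$. Then
\[
\dimH(O_t)=\dimb(O_t)=2s-1
\]
for $\Leb$-almost all $t\in J$. Moreover, $\Leb(J\cap I)>0$ for every open
interval $I$ which meets $J$.
\end{theorem}

\begin{proof}
The upper bound is a case of \cite[Theorem 1.9]{SX}, and its proof is short.
Consider the words $u$ which are minimal with $|r_u|\le2^{-n}$. There are at
most $C2^{sn}$ of them. Let $N_n(t)$ be the number of pairs $(u,v)$ of such
words with $u_1=i$, $v_1=j$ and $f_u^t(K_t)\cap f_v^t(K_t)\ne\emptyset$. Choose
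points $x_u\in F_u(\Lambda)$. If $u_1=i$ and $v_1=j$, then $|x_u-x_v|$ is
bounded away from zero, and for $|t|\le R$ the pair is counted only if
$|P_t(x_u-x_v)|\le C2^{-n}$. By \eqref{trans},
\begin{equation}\label{first}
\int_{-R}^RN_n(t)\,dt\le C2^{(2s-1)n}.
\end{equation}
So for almost all $t$ we have $N_n(t)\le n^22^{(2s-1)n}$ for large $n$. Since
$O_t$ is covered by $N_n(t)$ intervals of length $C2^{-n}$, we get
$\udimb(O_t)\le2s-1$.

It remains to construct pair systems which satisfy the assumptions of
Proposition~\ref{lower} and have exponents arbitrarily close to $2s$. As in
\cite{PeS}, we use subsystems with a common ratio. For words of length $N$ the
ratio $r_u$ takes at most $(N+1)^m$ values, and $\sum_{|u|=N}|r_u|^s=1$. Hence
there is a set $U_0$ of words of length $N$ with a common ratio $\varrho$ such
that $\#U_0\ge(N+1)^{-m}|\varrho|^{-s}$. If $r_1r_2r_3\varrho<0$, we append to
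all these words a fixed letter with negative ratio. The words in
\[
U=\{wu\mid w\in W,\ u\in U_0\}
\]
then have a common ratio $\alpha>0$. By incommensurability, there is a letter
$l$ for which $\log|r_l|/\log\alpha$ is irrational. The words in
$V=\{ull\mid u\in U\}$ have the ratio $\beta=\alpha r_l^2$, and
$\log\beta/\log\alpha$ is irrational. Note that $\#U\le\alpha^{-s}$ and
$\#V\le\beta^{-s}$, and that
\[
s_1=\frac{\log\#U_0}{\log(1/\alpha)}\quad\text{and}\quad
s_2=\frac{\log\#V}{\log(1/\beta)}
\]
tend to $s$ as $N\to\infty$. We take $N$ so large that $s_1+s_2>1$.

Let $Q$ be the law of $(\omega,\tau)$, where $\omega$ is a concatenation of
words from $U$, $\tau$ is a concatenation of words from $V$, and all these words
are chosen uniformly and independently. Let $\cC_n=U^p\times V^q$, where $p$ and
$q$ are the least non-negative integers with $\alpha^p\le2^{-n}$ and
$\beta^q\le2^{-n}$. For a large enough constant $A$, this is a pair system of
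exponent $s_1+s_2$.

Let $\mu_t$ and $\nu_t$ be the self-similar measures with equal weights of the
systems $\{f_{123u}^t\}_{u\in U_0}$ and $\{f_v^t\}_{v\in V}$. Since
$f_{wu}^t(0)=P_td_w+f_{123u}^t(0)$ for $w\in W$ and $u\in U_0$, we have
\[
\kappa_{t,\lambda}=\theta_t^\alpha*\mu_t*S_{-\lambda}\nu_t.
\]
Thus \eqref{nonconc} follows from Lemma~\ref{EK}(b).

By Lemmas~\ref{ES} and~\ref{EK}(a), for $t$ outside a set of dimension zero the
system $\{f_k^t\}$ is exponentially separated and
$|\widehat{\theta_t^\alpha}(\xi)|\le C|\xi|^{-b}$ for some $C,b>0$. We check
that such a parameter is regular. Condition (R2) follows from \eqref{count},
applied to $\{f_u^t\}_{u\in U}$ and to $\{f_v^t\}_{v\in V}$. By
Theorem~\ref{frostman}, the measures $\mu_t$ and $\nu_t$ satisfy the assumptions
of Lemma~\ref{NPS}. Using that lemma with $\varepsilon=b$, we get
\begin{equation}\label{annulus}
\int_{2^n\le|\xi|\le2^{n+1}}|\widehat{\kappa_{t,\lambda}}(\xi)|^2\,d\xi
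\le C2^{-2bn}2^{bn}
\end{equation}
for all $n\ge0$ and $\lambda\in\cR$. Hence (R1) holds with
$\eta=\min\{b/4,1/2\}$.

Proposition~\ref{lower} gives the second claim of the theorem and the bound
$\dimH(O_t)\ge s_1+s_2-1$ for almost all $t\in J$. Letting $N\to\infty$ finishes
the proof.
\end{proof}

We turn to the family of all translations. Given $r_1,\dots,r_m$ and
$a\in\R^m$, let $K^a$ be the attractor of the maps $f_k^a(x)=r_kx+a_k$, and
write $O^a=f_i^a(K^a)\cap f_j^a(K^a)$.

\begin{corollary}\label{maintr}
Let $m\ge3$, and let $r_1,\dots,r_m$ be incommensurable ratios with
$\frac12<s<1$. For Lebesgue almost all $a\in\R^m$, either $O^a=\emptyset$ or
\[
\dimH(O^a)=\dimb(O^a)=2s-1.
\]
The set $\{a\mid O^a\ne\emptyset\}$ has positive measure in every neighbourhood
of each of its points.
\end{corollary}

\begin{proof}
Since $\sum_k|r_k|<1$, there is $e\in\R^m$ for which the pieces of $K^e$ are
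disjoint. For $a\in\R^m$, consider the planar system with $b_k=(a_k,e_k)$. Its
pieces are disjoint and $O_t=O^{a+te}$. Its attractor lies in a line only if $a$
belongs to the plane spanned by $e$ and $(1-r_1,\dots,1-r_m)$, which is a null
set. The first claim follows from Theorem~\ref{main} and Fubini's theorem.

Suppose that $\omega\in[i]$ and $\tau\in[j]$ code the same point for a parameter
$a^0$. The number $Y(\omega,\tau)$ is non-zero and independent of $a$, while
$X(\omega,\tau)$ is linear in $a$ and vanishes at $a^0$. So, given
$\varepsilon>0$, the set $J$ meets $(-\varepsilon,\varepsilon)$ for all $a$
close to $a^0$. The second claim now follows from Theorem~\ref{main} and
Fubini's theorem as well.
\end{proof}

The points of $K^a$ with more than one address form a countable union of similar
copies of the overlaps. Hence, in the setting of Corollary~\ref{maintr}, for
almost all $a$ this set is either empty or has Hausdorff dimension $2s-1$.

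\section{Overlaps for equal ratios}\label{homog}

In this section $r_1=\dots=r_m=r\in(0,1/m)$. Now many pairs of words have
exactly the same relative position, and such pairs meet at the same parameters.
To keep track of this, let $\Delta=\{b_k-b_l\mid1\le k,l\le m\}$, and for
$c\in\Delta$ let $M(c)$ be the number of pairs $(k,l)$ with $b_k-b_l=c$. Two
words $u,v$ of the same length have a \emph{difference word}, whose letters are
$b_{u_n}-b_{v_n}\in\Delta$. For a probability vector $p$ on $\Delta$, define
\[
H(p)=-\sum_{c\in\Delta}p_c\log p_c\quad\text{and}\quad
G(p)=H(p)+\sum_{c\in\Delta}p_c\log M(c).
\]
Put $\chi=\log(1/r)$. If $\#\Delta>1/r$, let
\begin{equation}\label{D}
D=\frac1\chi\max\{G(p)\mid H(p)\ge\chi\}-1.
\end{equation}
The function $G$ is strictly concave, and it attains its maximum $2\log m$ at
the vector $p^*$ given by $p_c^*=M(c)/m^2$. So $D=2s-1$ if $H(p^*)\ge\chi$, and
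$D<2s-1$ otherwise.

\begin{theorem}\label{equal}
Suppose that the system $\{z\mapsto rz+c\}_{c\in\Delta}$ is exponentially
separated. If $\#\Delta<1/r$, then $\Leb(J)=0$. If $\#\Delta>1/r$, then
\[
\dimH(O_t)=\dimb(O_t)=D
\]
for $\Leb$-almost all $t\in J$, and $\Leb(J\cap I)>0$ for every open interval
$I$ which meets $J$.
\end{theorem}

\begin{proof}
If $u$ and $v$ have the difference word $c_1\cdots c_n$, then
\[
F_{iu}(0)-F_{jv}(0)=b_i-b_j+\sum_{h=1}^nr^hc_h.
\]
The norm of this vector is at least the distance between $F_i(\Lambda)$ and
$F_j(\Lambda)$. For $|t|\le R$, the sets $f_{iu}^t(K_t)$ and $f_{jv}^t(K_t)$ can
meet only if its image under $P_t$ has modulus at most $Cr^n$. In that case we
call the difference word active at $t$.

Words of length $n$ over $\Delta$ have at most $(n+1)^{\#\Delta}$ different
frequency vectors $p$. At most $e^{nH(p)}$ words have a given frequency vector,
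and each of them is the difference word of $e^{n(G(p)-H(p))}$ pairs. Fix
$\varepsilon>0$. By \eqref{trans}, Markov's inequality and the Borel--Cantelli
lemma, the following holds for almost all $t\in[-R,R]$ and all large $n$: for
every $p$, at most $e^{n(H(p)-\chi+\varepsilon)}$ words with frequency vector
$p$ are active. In particular, none is active if $H(p)<\chi-\varepsilon$. If
$\#\Delta<1/r$, a small $\varepsilon$ thus gives $\Leb(J)=0$. If $\#\Delta>1/r$,
we obtain
\[
\udimb(O_t)\le\frac1\chi\bigl(\max\{G(p)\mid H(p)\ge\chi-\varepsilon\}
-\chi+\varepsilon\bigr)
\]
for almost all $t\in J$. By compactness, the right-hand side tends to $D$ as
$\varepsilon\to0$.

For the lower bound, let $p$ be a rational probability vector with $H(p)>\chi$.
By mixing a maximizer in \eqref{D} with the uniform vector and using the
concavity of $H$, we see that $G(p)/\chi-1$ can be made arbitrarily close to
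$D$. Let $N$ be a large multiple of the denominators of $p$, and let
$\mathcal T\subset\Delta^N$ be the set of words with frequency vector $p$. Let
$\mathcal A$ be the set of pairs $(wu,123v)$, where $w\in W$ and the difference
word of $(u,v)$ belongs to $\mathcal T$. Put $\alpha=r^{N+3}$. By Stirling's
formula,
\[
\frac{\log\#\mathcal T}{\log(1/\alpha)}\to\frac{H(p)}\chi>1\quad\text{and}\quad
\gamma:=\frac{\log\#\mathcal A}{\log(1/\alpha)}\to\frac{G(p)}\chi
\]
as $N\to\infty$. We may thus assume that $\#\mathcal T>1/\alpha$, and hence that
$\gamma>1$.

Let $Q$ be the law of a concatenation of independent and uniformly distributed
pairs from $\mathcal A$. Let $\cC_n$ consist of the concatenations of $q$ such
pairs, where $q\ge0$ is the least integer with $\alpha^q\le2^{-n}$. With
$A=1/\alpha$, this is a pair system of exponent $\gamma$, and $\cR=\{1\}$. All
words in $\mathcal T$ are difference words of the same number of pairs.
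Therefore
\[
\kappa_{t,1}=\theta_t^\alpha*\zeta_t,
\]
where $\zeta_t$ is the self-similar measure with equal weights of the subsystem
of $\{x\mapsto rx+P_tc\}_{c\in\Delta}$ given by the words $000c_1\cdots c_N$
with $c_1\cdots c_N\in\mathcal T$. Again \eqref{nonconc} follows from
Lemma~\ref{EK}(b).

By Lemmas~\ref{ES} and~\ref{EK}(a), for $t$ outside a set of dimension zero both
$\{f_k^t\}$ and $\{x\mapsto rx+P_tc\}_{c\in\Delta}$ are exponentially separated
and $|\widehat{\theta_t^\alpha}(\xi)|\le C|\xi|^{-b}$ for some $C,b>0$. For such
$t$, condition (R2) follows from \eqref{count} applied to $\{f_k^t\}$.
Theorem~\ref{frostman} gives $\Phi(\zeta_t,\delta)\le C\delta^{-b}$ for
$\delta\le1$. So \eqref{annulus} holds, and with it (R1).
Proposition~\ref{lower} gives the claim on $\Leb(J\cap I)$ and the bound
$\dimH(O_t)\ge\gamma-1$ for almost all $t\in J$. Since $\gamma-1$ can be taken
arbitrarily close to $D$, the theorem follows.
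\end{proof}

\begin{corollary}\label{equaltr}
Let $m\ge3$ and $r_1=\dots=r_m=r$, where $(m^2-m+1)^{-1}<r<m^{-1}$. Then the
conclusions of Corollary~\ref{maintr} hold with $2s-1$ replaced by
\[
D=\begin{cases}2s-1,&\text{if }s\ge m/(2m-1),\\
ys,&\text{if }s<m/(2m-1).\end{cases}
\]
In the second case $y$ is the unique solution in $((m^2-m+1)^{-1},m^{-1})$ of
\begin{equation}\label{yeq}
-y\log y-(1-y)\log\frac{1-y}{m^2-m}=\log\frac1r,
\end{equation}
and $ys<2s-1$.
\end{corollary}

\begin{proof}
We use the planar systems $b_k=(a_k,e_k)$ from the proof of
Corollary~\ref{maintr}. For almost all $a$, the numbers $a_k-a_l$, $k\ne l$, are
distinct and non-zero. Then $\#\Delta=m^2-m+1$, $M(0)=m$ and $M(c)=1$ for
$c\ne0$.

Two distinct difference words of length $n$ give points whose first coordinates
differ by $\langle\ell,a\rangle$, where $\ell=\sum_{h=1}^nr^{h-1}\ell_h$. The
vectors $\ell_h\in\{-2,\dots,2\}^m$ do not depend on $a$ and are not all zero.
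Since $r<\frac13$, we have $\|\ell\|_\infty\ge r^n(1-3r)/(1-r)>0$. There are at
most $m^{4n}$ such vectors $\ell$. Let $0<c_0<rm^{-4}$. By the Borel--Cantelli
lemma, for almost all $a$ and all large $n$ they all satisfy
$|\langle\ell,a\rangle|\ge c_0^n$. So Theorem~\ref{equal} applies for almost all
$a$, and the proof of Corollary~\ref{maintr} can be repeated.

It remains to evaluate \eqref{D}. By symmetry and concavity, we may restrict to
vectors $p$ which are constant on $\Delta\setminus\{0\}$. With $y=p_0$, the
entropy $H(p)$ is the left-hand side of \eqref{yeq}, and $G(p)=H(p)+y\log m$.
The vector $p^*$ corresponds to $y=1/m$ and has entropy $(2-\frac1m)\log m$.
This is at least $\chi$ exactly when $s\ge m/(2m-1)$. Otherwise the maximum is
attained at the largest $y$ with $H(p)=\chi$, and it gives $D=ys$.
\end{proof}

\begin{example}\label{examples}
(a) Let $r=\frac14$, and let $b_1,b_2,b_3$ be $(0,0)$, $(1,0)$ and $(0,1)$. Then
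$K_t$ is the set of base four expansions with digits $0$, $1$ and $t$. The
difference system has disjoint pieces, $\#\Delta=7$ and
$H(p^*)=\frac53\log3>\chi$. By \cite{PSS}, the set $K_t$ has zero Hausdorff
measure in its dimension for almost all $t\in[3,6]$, so its pieces are not
disjoint. Theorem~\ref{equal} shows that, for almost all $t\in[3,6]$, the
numbers with more than one expansion form a set of Hausdorff dimension
$\log(9/4)/\log4\approx0.585$.

(b) Let $\Lambda$ be the four corner set with ratio $\frac19<r<\frac14$. The
difference system has nine disjoint pieces, and $H(p^*)=3\log2$. The typical
dimension of a non-empty overlap is therefore $2s-1$ for $r\ge\frac18$, and it
is strictly smaller for $r<\frac18$. As $r\downarrow\frac19$, the maximizer in
\eqref{D} tends to the uniform vector, and $D\to\log2/(3\log3)\approx0.210$.
Typical overlaps thus have dimension bounded away from zero as soon as they
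appear.
\end{example}

Our final remark concerns the scope of the results.

\begin{remark}\label{assumptions}
The exceptional null sets cannot be removed, not even by assuming exponential
separation on the line. The system of \cite[Proposition 1.5]{SX}, whose overlap
has dimension $s$, is exponentially separated and belongs to the family of
Example~\ref{examples}(a).

The assumption $s>\frac12$ in Theorem~\ref{main} excludes only cases which are
settled by \eqref{first}. If $s<\frac12$, then $\Leb(J)=0$, and if $s=\frac12$,
then $O_t$ has dimension zero for almost all $t\in J$. If $\Lambda$ lies in a
line, and in particular if $m=2$, then $J$ contains at most one point.

We have not treated ratios which are commensurable without being equal and
positive, or the critical case $\#\Delta=1/r$ of Theorem~\ref{equal}.
Proposition~\ref{lower} makes no use of incommensurability. In the proof of
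Theorem~\ref{main} that assumption enters only through Lemma~\ref{NPS}, and
Corollary~\ref{equaltr} shows that the formula $2s-1$ can fail without it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ARW} A. Algom, F. Rodriguez Hertz and Z. Wang, \emph{Absolutely
continuous convolutions and projections of fractal measures}, arXiv:2609.36035.

\bibitem{BKRS} B. B\'ar\'any, I. Kolossv\'ary, M. Rams and K. Simon,
\emph{Hausdorff measure and Assouad dimension of generic self-conformal IFS on
the line}, Proc. Roy. Soc. Edinburgh Sect. A 151 (2021), 2051--2081.

\bibitem{F88} K. J. Falconer, \emph{The Hausdorff dimension of self-affine
fractals}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 339--350.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse
theorems for entropy}, Ann. of Math. (2) 180 (2014), 773--822.

\bibitem{H} J. E. Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ.
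Math. J. 30 (1981), 713--747.

\bibitem{JS1} X. Jin and T. Sahlsten, \emph{Absolute continuity of projections
and dimension conservation for self-similar sets and measures},
arXiv:2609.29301.

\bibitem{JS2} X. Jin and T. Sahlsten, \emph{Diophantine conditions for absolute
continuity of projections for self-similar measures}, arXiv:2611.12607.

\bibitem{KT} K. Kamalutdinov and A. Tetenov, \emph{Even unique intersection
point can break OSC: an example}, Nonlinearity 33 (2020), 408--415.

\bibitem{KP} R. Kenyon and Y. Peres, \emph{Intersecting random translates of
invariant Cantor sets}, Invent. Math. 104 (1991), 601--629.

\bibitem{Mar} J. M. Marstrand, \emph{Some fundamental geometrical properties of
plane sets of fractional dimensions}, Proc. London Math. Soc. (3) 4 (1954),
257--302.

\bibitem{NPS} F. Nazarov, Y. Peres and P. Shmerkin, \emph{Convolutions of Cantor
measures without resonance}, Israel J. Math. 187 (2012), 93--116.

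\bibitem{PeS} Y. Peres and P. Shmerkin, \emph{Resonance between Cantor sets},
Ergodic Theory Dynam. Systems 29 (2009), 201--221.

\bibitem{PSS} Y. Peres, K. Simon and B. Solomyak, \emph{Self-similar sets of
zero Hausdorff measure and positive packing measure}, Israel J. Math. 117
(2000), 353--379.

\bibitem{PoS} M. Pollicott and K. Simon, \emph{The Hausdorff dimension of
$\lambda$-expansions with deleted digits}, Trans. Amer. Math. Soc. 347 (1995),
967--983.

\bibitem{Ra} A. Rapaport, \emph{On self-similar measures with absolutely
continuous projections and dimension conservation in each direction}, Ergodic
Theory Dynam. Systems 40 (2020), 3438--3456.

\bibitem{Sh14} P. Shmerkin, \emph{On the exceptional set for absolute continuity
of Bernoulli convolutions}, Geom. Funct. Anal. 24 (2014), 946--958.

\bibitem{Sh19} P. Shmerkin, \emph{On Furstenberg's intersection conjecture,
self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. (2)
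189 (2019), 319--391.

\bibitem{Sh21} P. Shmerkin, \emph{$L^q$ dimensions of self-similar measures, and
applications: a survey}, arXiv:1907.07121.

\bibitem{ShS} P. Shmerkin and B. Solomyak, \emph{Absolute continuity of
self-similar measures, their projections and convolutions}, Trans. Amer. Math.
Soc. 368 (2016), 5125--5151.

\bibitem{SX} K. Simon and J.-C. Xiao, \emph{Coding multiplicity in self-similar
sets on the line}, arXiv:2610.18392.

\end{thebibliography}

\end{document}
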